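\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\va}{{\mathsf a}}
\newcommand{\vb}{{\mathsf b}}
\newcommand{\vc}{{\mathsf c}}
\newcommand{\nd}{{\mathfrak n}}
\newcommand{\gm}[1]{\left\langle #1 \right\rangle}

\title{Endpoint estimates for maximally nondegenerate Radon-like transforms of class $C^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gressman characterized the Radon-like transforms with the best $L^p$-improving behavior allowed by quadratic scaling. For polynomial families of submanifolds he obtained a closed triangle of estimates, and for smooth families its interior. We show that families of class $C^3$ satisfy every estimate of the closed triangle except possibly the one at its vertex, where at most a logarithm is lost. The full estimate at the vertex is proved when the curvature form satisfies a stability condition, which is generic in a large range of dimensions. For two-dimensional submanifolds of any codimension, the restricted weak type estimate at the vertex is proved with no additional hypothesis. The argument uses optimal transport in place of the polynomial method.
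\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Formulation and main theorem}

Sharp $L^p$-improving estimates for averages over curved hypersurfaces follow from $L^2$ methods and the rotational curvature condition of Phong and Stein \cite{ps}. In higher codimension that condition is too restrictive, and operators with optimal behavior were at first found one family at a time, notably by Ricci \cite{ricci} and Oberlin \cite{oberlin}. Gressman \cite{g23} identified the curvature condition which governs all of them. His proof depends, through the testing criterion of \cite{gtest}, on Guth's polynomial method \cite{guth}. It reaches the endpoint for polynomial and Nash families, and it loses an $\epsilon$ in the exponents for smooth ones. He suggested that this loss should be removable. It is still present in his later treatment \cite{g24} and in Rose's recent multilinear theorem \cite{rose}. The purpose of this paper is to remove it along both critical edges in general, and at the vertex in a broad class of cases.

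The setting is that of \cite{g23}. Let $d$, $d_1$, $k$ be positive integers and put $n := d+k$ and $n_1 := d_1+k$. Let $\phi(x,t)$ be an $\R^k$-valued function defined near $(x_*,t_*) \in \R^n \times \R^{d_1}$ such that $D_x\phi(x_*,t_*)$ has rank $k$. For functions $f$ on $\R^{n_1}$, let
\begin{equation} Tf(x) := \int_{\R^{d_1}} f(t,\phi(x,t))\, \eta(x,t)\, dt, \label{theop} \end{equation}
where $\eta$ is a cutoff. The best exponents permitted by scaling are
\[ p_b := 1 + \frac{kd}{nd_1}, \qquad q_b := 1 + \frac{n_1 d}{k d_1}. \]
Let $\Delta$ be the closed triangle with vertices $(0,0)$, $(1,1)$, and $(1/p_b,1/q_b)$. The last of these will be called \emph{the vertex}.

The curvature form is the bilinear map
\[ Q : \R^{d_1} \times \ker D_x\phi \to \R^k, \qquad Q(u,v) := (u \cdot \nabla_t) D_x \phi \; v, \]
evaluated at $(x_*,t_*)$. Given bases $\{u_i\}$, $\{v_j\}$, $\{e_l\}$ of the three spaces, write $Q(u_i,v_j) = \sum_l Q_{ijl} e_l$. Each nonzero coefficient of a minor of the matrix $(\sum_i s_i Q_{ijl})_{l,j}$, viewed as a polynomial in $s$, determines three multiindices: they record the monomial, the rows, and the columns. In \cite{g23}, $Q$ is called \emph{nondegenerate} if, for all orthonormal bases, the convex hull of these triples and the origin contains the point whose three blocks of coordinates are constant and equal to $dk/(nd_1)$, $d/n$, and $k/n$, respectively.

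A dual description will be more convenient. For arbitrary bases, call real weights $(a_i)$, $(b_j)$, $(c_l)$ \emph{compatible} if $c_l \geq a_i + b_j$ whenever $Q_{ijl} \neq 0$. Writing bars for arithmetic means, nondegeneracy implies (Lemma \ref{stablelemma}) that
\begin{equation} \overline c \geq \overline a + \overline b \quad \text{for all bases and all compatible weights.} \label{semistable} \end{equation}
This is the Hilbert--Mumford form of the semistability condition of \cite{g24}, and it is the only consequence of nondegeneracy used below. Say that $Q$ is \emph{$t$-stable} if \eqref{semistable} holds and equality forces all the $a_i$ to be equal. Say that it is \emph{$x$-stable} if \eqref{semistable} holds and equality forces all the $b_j$ to be equal.

\begin{theorem}\label{main}
Suppose that $\phi$ is of class $C^3$ and that $Q$ is nondegenerate. There is a neighborhood of $(x_*,t_*)$ such that the following are true for every bounded Borel function $\eta$ supported in it.
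\begin{enumerate}
\item $T$ maps $L^p(\R^{n_1})$ to $L^q(\R^n)$ for every $(1/p,1/q) \in \Delta$ other than the vertex. At the vertex, if $E$ and $F$ have finite measure and $\I := \int_E |T\chi_F| > 0$, then
\begin{equation} \I \leq C |F|^{1/p_b} |E|^{1/q_b'} \log^N \Big( 2 + \frac{\min\{|E|,|F|\}}{\I} \Big), \label{logloss} \end{equation}
where $N$ depends only on the dimensions.
\item If $Q$ is $t$-stable or $x$-stable, then $T$ maps $L^{p_b}(\R^{n_1})$ to $L^{q_b}(\R^n)$.
\item If $\min\{d,d_1\} \leq 2$, then $T$ is of restricted weak type $(p_b,q_b)$, i.e., \eqref{logloss} holds without the logarithm.
\end{enumerate}
\end{theorem}

Theorem 1 of \cite{g23} gives the interior of $\Delta$ (and the diagonal) for $\phi \in C^\infty$. Part 1 adds both open edges and needs only three derivatives. Parts 2 and 3 reach the vertex without any algebraic hypothesis. Nondegeneracy cannot be dropped: for smooth $\phi$ and degenerate $Q$, it is shown in \cite{g23} that all estimates near the vertex fail.

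The hypothesis of Part 2 is automatic when $\min\{d,d_1\} = 1$. It also holds if $Q$ is stable in the sense of invariant theory, meaning that it has a closed orbit and a finite stabilizer under the product of the three special linear groups. Indeed, compatible weights with $\overline c \leq \overline a + \overline b$ generate, once their means are subtracted, a one-parameter group along which $Q$ has a limit. The limit lies in the orbit and is fixed by the group, so the group is trivial. Derksen, Makam, and Walter \cite[Theorem 1.5]{dmw} determined when stability is generic. For example, if $m_1 \leq m_2 \leq m_3$ are the numbers $d,d_1,k$ in increasing order and
\[ m_1 \geq 3, \qquad 2m_3 \leq m_1 m_2, \]
then every $Q$ outside a proper algebraic subset is stable. Part 3 covers nondegenerate two-dimensional surfaces whether or not they are stable. An instance is any $C^3$ perturbation of the surface $(t_1,t_2,t_1^2,t_1t_2,t_2^2)$ in $\R^5$ by higher-order terms, for which $(p_b,q_b) = (8/5,8/3)$.

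Theorem \ref{main} does not settle Gressman's question completely. When $Q$ is nondegenerate but neither $t$-stable nor $x$-stable, the strong type estimate at the vertex is not proved here. If in addition $d,d_1 \geq 3$, our best result at the vertex is \eqref{logloss}.

\subsection{Summary and outline}

The proof has three ingredients. The first is a substitute for B\'ezout's Theorem. The integral of the Hessian determinant of a convex function is bounded by the volume of the range of its gradient, and a bound of this kind survives restriction to a $C^2$ submanifold. Brenier's theorem supplies convex functions with prescribed Hessian determinant. Using them in this way goes back to McCann \cite{mccann} and to Barthe's proof of the Brascamp--Lieb inequality \cite{barthe}. Closer in spirit to our use are Serre's compensated integrability \cite{serre} and the proof of the Michael--Simon inequality by Brendle and Eichmair \cite{be}. One convex function detects curvature efficiently at only one scale of the parameter $t$. Section \ref{transportsec} therefore attaches a convex function to every dyadic cube in $t$ and compares their Hessians by a telescoping argument.

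The second ingredient converts these comparisons into a determinant inequality. Section \ref{treesec} finds a binary tree of well-separated points in any set of parameters of positive measure. Section \ref{algsec} shows that \eqref{semistable} can be averaged along such a tree. It uses the classical notion of a midpoint of two non-Archimedean norms (see \cite{gi}) and a compactness argument modeled on Lemma 1 of \cite{g23}.

The scales of the tree are not known in advance, and the need to prepare for all of them produces the logarithm in \eqref{logloss}. The third ingredient, in Section \ref{vertexsec}, is a concentration argument of a familiar type for near-extremizers. It locates the largest scale. Under the hypotheses of Parts 2 and 3, the other scales are then either determined or penalized by a power, and the logarithm disappears.

\section{Notation and results from optimal transport}
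\subsection{Notational conventions}\label{notation}

Quadratic forms are identified with symmetric matrices, so $B(v) = v \cdot Bv$. The cube concentric with $\theta$ and three times as wide is $3\theta$, taken closed. Implicit constants may depend on $\phi$, the dimensions, and small auxiliary parameters which are eventually fixed. They never depend on the functions or scales under consideration. The letter $N$ denotes a dimensional constant which may change from line to line.

Translate so that $(x_*,t_*) = (0,0)$ and $\phi(0,0)=0$. Order the coordinates $x = (w,z) \in \R^d \times \R^k$ so that $D_z\phi(0,0)$ is invertible, and set
\[ J_t(x) := (w,\phi(x,t)), \qquad y(x,t) := (t,\phi(x,t)), \qquad M := -(D_z\phi)^{-1} D_w\phi. \]
There is an open ball $\mathcal B \subset \R^n$ about the origin on which, for small $t$, a local inverse $J_t^{-1}(w,\zeta) = (w,\psi(w,\zeta,t))$ is defined. We may assume that $\phi(J_t^{-1}(w,\zeta),t')$ has bounded derivatives up to order three in all variables for small $t$ and $t'$. Note that $DJ_t\,(v,Mv) = (v,0)$.

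Let $\Theta(u,v) := (u\cdot\nabla_t M)(0,0)\,v$. Differentiating $D_x\phi\,(v,Mv) = 0$ in $t$ gives $Q(u,(v,Mv)) = -D_z\phi\;\Theta(u,v)$. Thus \eqref{semistable} and the two stability conditions mean the same for $\Theta$ as for $Q$.

Let $\epsilon \in (0,1/3)$ be the constant of Lemma \ref{treeineq} below, which depends only on $\Theta$. Fix a closed ball $\X$ and a closed cube $\T$ of diameter at most $1/2$, both centered at the origin. Take them so small that $\X \subset J_t^{-1}(\mathcal B)$, $|\det DJ_t| \approx 1$, and
\begin{equation} \| M(x,t') - M(x,t) - \Theta(t'-t,\cdot) \| \leq \epsilon |t'-t| \label{Mapprox} \end{equation}
for $x \in \X$ and $t,t' \in \T$. The operator
\[ T_0 f(x) := \chi_\X(x) \int_\T f(y(x,t))\, dt \]
dominates $T$ when $\eta$ is supported near the origin. It is bounded on $L^\infty$ trivially, and on $L^1$ by the change of variables $J_t$.

The same change of variables shows that the adjoint of $T$ has the form \eqref{theop}, with $(t,\zeta)$, $w$, and $\psi$ in the roles of $x$, $t$, and $\phi$. Its matrix $M$ is $-(D_\zeta\psi)^{-1}D_t\psi = (D_t\phi)(w,\psi,t)$. The derivative of this matrix in the direction $v$, applied to $u$, is $Q(u,(v,Mv))$. Passing to the adjoint therefore exchanges $d$ with $d_1$ and $t$-stability with $x$-stability, and it replaces $(p_b,q_b)$ by $(q_b',p_b')$.

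\subsection{Convex functions}

By Alexandrov's theorem, a convex function has a second-order Taylor expansion almost everywhere, and $D^2$ denotes the Hessian in that expansion. The following facts are due to Brenier \cite{brenier} and McCann \cite{mccann}; see also \cite[Chapters 2 and 4]{villani}.

\begin{theorem}\label{ot}
Let $P \subset \R^m$ be a compact convex set with nonempty interior.
\begin{enumerate}
\item For every compactly supported probability density $\varrho$ on $\R^m$, there is a convex $U : \R^m \to \R$, equal to a supremum of affine functions with slopes in $P$, such that $\det D^2 U = |P| \varrho$ almost everywhere on $\{\varrho > 0\}$.
\item If $V$ is convex on an open convex subset of $\R^m$ and all its subgradients lie in $P$, then $\int \det D^2 V \leq |P|$.
\end{enumerate}
\end{theorem}

\section{Linear and multilinear algebra}\label{algsec}
\subsection{Valuations}

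A \emph{valuation} on a finite-dimensional vector space is a function of the form
\[ \vb\Big(\sum_j s_j v_j\Big) := \min \{ b_j : s_j \neq 0 \}, \qquad \vb(0) := \infty, \]
where $\{v_j\}$ is a basis, said to \emph{split} $\vb$, and the $b_j$ are real weights. The superlevel sets of $\vb$ form a flag, and any basis adapted to this flag splits $\vb$. Hence the mean $\overline\vb$ and the maximum $\max \vb$ of the weights depend only on $\vb$, and some orthonormal basis splits $\vb$. Since any two flags have a common adapted basis, any two valuations have a common splitting basis.

Valuations $\va,\vb,\vc$ are \emph{compatible} with a bilinear map $\Phi$ if
\[ \vc(\Phi(u,v)) \geq \va(u) + \vb(v) \quad \text{for all } u,v. \]
It is enough to check this on bases splitting $\va$ and $\vb$, so for $\Phi = \Theta$ this is the notion from the introduction.

Given valuations $\vb^1,\vb^2$ on one space, define their \emph{midpoint} $\vb^1 * \vb^2$ by averaging the weights in a common splitting basis. It is the smallest valuation which is pointwise at least $(\vb^1+\vb^2)/2$. In particular, it is independent of the basis and symmetric in its two arguments. Its mean is the average of the two means.

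\begin{lemma}\label{midpoint}
If $(\va^i,\vb^i,\vc^i)$ is compatible with $\Phi$ for $i=1,2$, then so is $(\va^1*\va^2,\vb^1*\vb^2,\vc^1*\vc^2)$.
\end{lemma}
\begin{proof}
Let $u$ and $v$ belong to common splitting bases for $\va^1,\va^2$ and for $\vb^1,\vb^2$. Then
\[ (\vc^1*\vc^2)(\Phi(u,v)) \geq \tfrac12 \sum_{i} \vc^i(\Phi(u,v)) \geq \tfrac12 \sum_i \big(\va^i(u) + \vb^i(v)\big), \]
and the last expression equals $(\va^1*\va^2)(u) + (\vb^1*\vb^2)(v)$.
\end{proof}

\begin{lemma}\label{stablelemma}
If $Q$ is nondegenerate, there is $\delta_* \geq 0$ such that all valuations compatible with $\Theta$ satisfy
\begin{equation} \overline\vc - \overline\va - \overline\vb \geq \delta_* (\max \va - \overline\va). \label{gain} \end{equation}
If $Q$ is $t$-stable, one may take $\delta_* > 0$.
\end{lemma}
\begin{proof}
It suffices to argue with $Q$. Choose orthonormal splitting bases. A nonzero coefficient of a minor contains a nonzero product of entries $Q_{ijl}$. The linear functional
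\[ (\alpha,\beta,\gamma) \mapsto \beta\cdot c - \alpha \cdot a - \gamma \cdot b \]
is therefore nonnegative on each triple of multiindices in the definition of nondegeneracy. Its value at the distinguished point is $\frac{dk}{n}(\overline c - \overline a - \overline b)$, which gives \eqref{semistable}.

Now suppose that $Q$ is $t$-stable. As the bases vary, the set $\{(i,j,l) : Q_{ijl} \neq 0\}$ takes finitely many values. For each of them the compatible weights form a finitely generated cone. On each generator, $\max a - \overline a$ vanishes if $\overline c - \overline a - \overline b$ does, so \eqref{gain} holds on all the generators for some $\delta_*>0$. It extends to the cones because $\max a - \overline a$ is sublinear.
\end{proof}

\subsection{Nondegeneracy along trees}

Trees are defined recursively. A \emph{tree} in a zero-dimensional affine space is its one point, called a leaf. A tree in an affine space of dimension $m \geq 1$ consists of a unit vector $e$ parallel to that space, a scale $R>0$, and two subtrees. Each subtree is a tree in a hyperplane of that space orthogonal to $e$, and it is required that
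\begin{equation} |t' - t - Re| \leq \epsilon R \label{treedef} \end{equation}
for every leaf $t$ of the first subtree and every leaf $t'$ of the second. Thus there are $2^m$ leaves, and each internal node $\nd$ has a direction $e_\nd$ and a scale $R_\nd$. Along each branch the directions are orthonormal. By \eqref{treedef}, no scale exceeds the scale $R$ of the root.

For a leaf $t$, let $\Pi(t)$ be the product of the $m$ scales on its branch. The geometric mean of a function over the leaves is denoted by $\gm{\cdot}$.

\begin{lemma}\label{treeineq}
Suppose that $Q$ is nondegenerate. If $\epsilon$ is small enough, depending only on $\Theta$, the following is true. Consider a tree in $\R^{d_1}$ with root scale $R$. Suppose each leaf $t$ carries a $k \times d$ matrix $M_t$ and positive definite forms $B_t$ on $\R^d$ and $C_t$ on $\R^k$, and that for all leaves $t \neq t'$ and all $v \in \R^d$,
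\begin{align}
\|M_{t'} - M_t - \Theta(t'-t,\cdot)\| &\leq \epsilon |t'-t|, \label{hyp1} \\
C_t\big((M_{t'}-M_t)v\big) &\leq |t'-t|\, B_{t'}(v). \label{hyp2}
\end{align}
Then
\begin{equation} \gm{\det C}^{1/k} \lesssim \gm{\det B}^{1/d} \gm{\Pi}^{-1/d_1} \bigg( \frac{\gm{\Pi}^{1/d_1}}{R} \bigg)^{\delta_*}. \label{treeconc} \end{equation}
\end{lemma}
\begin{proof}
Let $\{v_j^t\}$ and $\{\nu_l^t\}$ be orthonormal eigenbases of $B_t$ and $C_t$, with eigenvalues $\exp(-b_j^t)$ and $\exp(-c_l^t)$. Call the collection of all these bases and all the directions $e_\nd$ a configuration. Configurations range over a compact set which does not depend on $\epsilon$. To each are attached the finitely many numbers
\begin{equation} \nu_l^t \cdot \Theta(e_\nd, v_j^{t'}), \label{entries} \end{equation}
where $t \neq t'$ are leaves and $\nd$ is the node at which their branches separate. Every configuration has a neighborhood on which those of the numbers \eqref{entries} that are nonzero at the center stay bounded away from zero. Take a finite subcover. This gives $\epsilon_0>0$ with the following property: for every configuration there is a \emph{reference} configuration such that, whenever one of the numbers \eqref{entries} is nonzero for the reference, it has magnitude at least $\epsilon_0$ for the given configuration.

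Choose $\epsilon$ much smaller than $\epsilon_0$. For such a number, \eqref{treedef} and \eqref{hyp1} give $|\nu_l^t \cdot (M_{t'}-M_t) v_j^{t'}| \geq \epsilon_0 R_\nd/2$. By \eqref{hyp2},
\[ c_l^t + A \geq \log R_\nd + b_j^{t'} \]
for a constant $A$. From now on use the bases and directions of the reference configuration. Let $\vb_t$ and $\vc_t$ be the valuations with weights $b_j^t$ and $c_l^t + A$ in these bases. Then
\begin{equation} \vc_t(\Theta(e_\nd,v)) \geq \log R_\nd + \vb_{t'}(v) \quad \text{for all } v \label{cross} \end{equation}
whenever the branches of $t$ and $t'$ separate at $\nd$.

For a node $\nd$ with children $\nd_1,\nd_2$, define recursively $\vb_\nd := \vb_{\nd_1} * \vb_{\nd_2}$ and $\vc_\nd := \vc_{\nd_1} * \vc_{\nd_2}$. Apply Lemma \ref{midpoint} repeatedly to the restriction of $\Theta$ to $\R e_\nd \times \R^d$, giving $e_\nd$ the weight $\log R_\nd$. This shows that \eqref{cross} persists when $t$ and $t'$ are replaced by nodes of equal depth in opposite subtrees of $\nd$. In particular it holds for $(\nd_1,\nd_2)$ and for $(\nd_2,\nd_1)$. One more application, together with the symmetry of midpoints, gives
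\begin{equation} \vc_\nd(\Theta(e_\nd,v)) \geq \log R_\nd + \vb_\nd(v). \label{own} \end{equation}

Let $S_\nd$ be the orthogonal complement of the directions of the proper ancestors of $\nd$. Then $S_{\nd_1} = S_{\nd_2}$ and $S_\nd = \R e_\nd \oplus S_{\nd_1}$, and $S_t = \{0\}$ at a leaf. Define a valuation $\va_\nd$ on $S_\nd$ by adjoining $e_\nd$, with weight $\log R_\nd$, to a basis splitting $\va_{\nd_1}*\va_{\nd_2}$. By induction, Lemma \ref{midpoint} and \eqref{own} show that $(\va_\nd,\vb_\nd,\vc_\nd)$ is compatible with the restriction of $\Theta$ to $S_\nd \times \R^d$. At the root,
\[ \overline\va = \frac{\log\gm{\Pi}}{d_1}, \qquad \overline\vb = -\frac{\log\gm{\det B}}{d}, \qquad \overline\vc = A - \frac{\log\gm{\det C}}{k}, \]
and $\max\va \geq \log R$. So \eqref{treeconc} follows from \eqref{gain}.
\end{proof}

\section{Geometric inequalities}
\subsection{Construction of trees}\label{treesec}

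Let $h \geq 0$ be an integrable Borel function with bounded support on an $m$-dimensional affine space. When $m=0$, the integral of $h$ means its value. The \emph{value} of a tree in this space is $\V := \gm{h\,\Pi}$.

\begin{lemma}\label{treeexist}
If $\int h > 0$, there is a tree with leaves in $\{h>0\}$ and $\V \gtrsim \int h$. Moreover, suppose that $m \geq 1$, that $\theta$ is a cube of side $r$, and that $h$ has integral at least $\delta>0$ both on $\theta$ and outside $3\theta$. Then there is such a tree with root scale $R \geq r/2$ whose two subtrees have values
\begin{equation} \V_1 \gtrsim \frac{\delta}{r}, \qquad \V_2 \gtrsim \frac{\delta}{R \log^2(2+R/r)}. \label{subvalues} \end{equation}
In particular, $\V = R\sqrt{\V_1\V_2} \gtrsim \delta (R/r)^{1/4}$.
\end{lemma}
\begin{proof}
The case $m=0$ is trivial. We prove the second assertion in dimension $m$ from the first in dimension $m-1$. Some ball of radius $\epsilon r/4$ centered in $\theta$ carries mass $\gtrsim \delta$. The complement of $3\theta$ is covered by the shells $2^i r \leq \operatorname{dist}(t,\theta) < 2^{i+1}r$, $i \geq 0$. So for some $i$, a ball of radius $\epsilon 2^i r/4$ centered in the $i$-th shell carries mass $\gtrsim \delta/(1+i)^2$.

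Let $Re$ be the difference of the two centers, with $|e|=1$. Then $2^i r \leq R \lesssim 2^i r$, and \eqref{treedef} holds for all $t$ in the first ball and $t'$ in the second. By Fubini's theorem, each ball has a slice orthogonal to $e$ on which the integral of $h$ is finite and at least a constant times the corresponding quantity in \eqref{subvalues}. Apply the inductive hypothesis to these two slices.

To deduce the first assertion in dimension $m$, consider the largest integral of $h$ over an axis-parallel cube of side $r$. It is a continuous function of $r$, so it equals $\frac12 3^{-m}\int h$ for some $r$. A maximizing cube $\theta$ then has $\int_{3\theta} h \leq \frac12 \int h$, and the second assertion applies with $\delta \approx \int h$.
\end{proof}

\subsection{Transport at all scales}\label{transportsec}

Let $\mu(x,t)$ be a Borel probability density on $\X \times \T$, and use the same letter for the associated measure. Let $\rho$ and $\rho_1$ be the densities of its images under $(x,t) \mapsto x$ and $(x,t) \mapsto y(x,t)$. Put
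\[ \tau(x,t) := \frac{\mu(x,t)}{\rho(x)}, \qquad \sigma(x,t) := \frac{\mu(x,t)}{\rho_1(y(x,t))}. \]
Thus $\tau(x,\cdot)$ is the conditional density of $t$ given $x$. For $G \subset \X\times\T$, write $G_x := \{t : (x,t) \in G\}$.

A \emph{penalty} is a function $\omega \geq 1$ on the dyadic numbers $\ell \leq 1$ with $\sum_\ell \omega(\ell)^{-1} \leq 3$. For distinct $t,t' \in \T$, let $\ell(t,t')$ be the dyadic number in $[\,|t-t'|,2|t-t'|\,)$. For a tree with leaves in $\T$, set
\[ \Omega := \max_{t \neq t'} \omega(\ell(t,t')), \]
the maximum being over pairs of leaves.

\begin{proposition}\label{transport}
For every $\mu$, every penalty $\omega$, and every $\lambda \in (0,1)$, there is a Borel set $G \subset \{\mu>0\}$ with $\mu(G) \geq 1-\lambda$ and the following property. For every $x$ and every tree in $\R^{d_1}$ with leaves in $G_x$, there are positive definite forms $B_t$ and $C_t$ which satisfy \eqref{hyp2} with $M_t = M(x,t)$ and
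\[ \det B_t \lesssim \sigma(x,t), \qquad \det C_t \gtrsim \Omega^{-N} \frac{\rho(x)}{\sigma(x,t)}. \]
The implicit constants may depend on $\lambda$, but not on $\mu$ or $\omega$.
\end{proposition}
\begin{proof}
\emph{Step 1: the convex functions.} Let $\theta$ range over the half-open dyadic cubes of side $\ell = \ell_\theta \leq 1$ which meet $\T$, and fix $t_\theta \in \theta \cap \T$. Let
\[ P_\ell := \{ \xi \in \R^d : |\xi| \leq \ell\} \times \{\xi' \in \R^k : |\xi'| \leq 1\}. \]
If $\mu(\X\times\theta)>0$, let $\rho_\theta(x)$ be the density of $x$ conditional on $t \in \theta$. Apply Theorem \ref{ot} to $P_\ell$ and to the image of $\rho_\theta$ under $J_{t_\theta}$, and call the resulting function $U_\theta$. If $\mu(\X \times \theta)=0$, let $U_\theta := 0$. For almost every $x \in \X$, define a positive semidefinite form on $\R^n$ by
\[ H_\theta(x) := DJ_{t_\theta}(x)^T \, D^2U_\theta(J_{t_\theta}(x)) \, DJ_{t_\theta}(x). \]
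For $\mu$-almost every $(x,t)$ and every $\theta \ni t$,
\begin{equation} \det H_\theta(x) \approx \ell_\theta^d \rho_\theta(x) > 0. \label{MA} \end{equation}

For $t \in 3\theta \cap \T$, write $J_{t_\theta} \circ J_t^{-1}(w,\zeta) = (w,\zeta + \Gamma(w,\zeta))$ on $\mathcal B$. The function $\Gamma$ vanishes when $t = t_\theta$. Since $\phi$ is $C^3$, the $C^2$ norm of $\Gamma$ is $O(\ell_\theta)$. Consequently, composing an affine function with slope in $P_{\ell_\theta}$ with $J_{t_\theta} \circ J_t^{-1}$ gives a function whose Hessian and $w$-gradient are $O(\ell_\theta)$ and whose $\zeta$-gradient is $O(1)$. For a large constant $A_0$, it follows that
\[ V_{\theta,t}(w,\zeta) := U_\theta \circ J_{t_\theta} \circ J_t^{-1}(w,\zeta) + A_0 \ell_\theta (|w|^2 + |\zeta|^2) \]
is convex on $\mathcal B$, with subgradients in a fixed dilate of $P_{\ell_\theta}$. Wherever $H_\theta(x)$ is defined, the chain rule shows that $V_{\theta,t}$ has a second-order expansion at $J_t(x)$ and that
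\begin{equation} DJ_t(x)^T\, D^2 V_{\theta,t}(J_t(x))\, DJ_t(x) \geq H_\theta(x). \label{dominate} \end{equation}

\emph{Step 2: two integral bounds.} If $\theta' \subset \theta$, apply the second part of Theorem \ref{ot} to $V_{\theta,t_{\theta'}} + V_{\theta',t_{\theta'}}$. By \eqref{dominate},
\begin{equation} \int_\X \det(H_\theta + H_{\theta'})\, dx \lesssim \ell_\theta^d. \label{int1} \end{equation}
Next, define a form on $\R^d$ by
\[ B(x,t)(v) := |v|^2 + \sum_{\theta \,:\, t \in 3\theta} \frac{H_\theta(x)(v,M(x,t)v)}{\ell_\theta\, \omega(\ell_\theta)}. \]
For fixed $(t,\zeta)$, every finite partial sum of
\[ w \mapsto \frac{|w|^2}{2} + \sum_{\theta \,:\, t \in 3\theta} \frac{V_{\theta,t}(w,\zeta)}{\ell_\theta\,\omega(\ell_\theta)} \]
is convex and has uniformly bounded gradient, because boundedly many cubes of each size occur. By \eqref{dominate} and the identity $DJ_t\,(v,Mv) = (v,0)$, its Hessian dominates the corresponding partial sum for $B$. Theorem \ref{ot} and monotone convergence give, for almost every $(t,\zeta)$,
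\begin{equation} \int_{\{w \,:\, (w,\zeta) \in J_t(\X)\}} \det B(J_t^{-1}(w,\zeta),t)\, dw \lesssim 1. \label{int2} \end{equation}

\emph{Step 3: the set $G$.} For dyadic $\ell > \ell'$, let $\theta$ and $\theta'$ denote the cubes of these sizes which contain $t$. Then
\[ \int \frac{\rho}{\rho_\theta}\, d\mu \leq 1, \qquad \int \frac{\det(H_\theta+H_{\theta'})}{\ell^d \rho_{\theta'}}\, d\mu \lesssim 1, \qquad \int \frac{\det B}{\sigma}\, d\mu \lesssim 1. \]
The first two bounds follow by conditioning on $\theta$ and on $\theta'$, respectively, and using \eqref{int1} for the second. The third follows from \eqref{int2} by the change of variables $J_t$, since $\mu/\sigma = \rho_1$ has integral one. By Chebyshev's inequality and the summability of $1/\omega$, there is a set $G$ with $\mu(G) \geq 1-\lambda$ on which, for all $\ell > \ell'$,
\begin{equation} \rho \lesssim \omega(\ell)\rho_\theta, \qquad \det(H_\theta+H_{\theta'}) \lesssim \omega(\ell)\omega(\ell')\ell^d\rho_{\theta'}, \qquad \det B \lesssim \sigma. \label{good} \end{equation}
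After a null set is removed, all the $H_\theta$ are defined on $G$, \eqref{MA} holds there, and $\mu$, $\rho$, $\rho_1$ are positive and finite there. Set $B_t := B(x,t)$.

\emph{Step 4: telescoping.} Fix $x$, the tree, and a leaf $t$, and let $M := M(x,t)$. For a positive definite form $H$ on $\R^n$, define forms on $\R^d$ and $\R^k$ by
\[ H'(v) := H(v,Mv), \qquad H''(\xi) := \min_v H(v,Mv+\xi). \]
The second is a Schur complement, so $\det H = \det H' \det H''$. Also $(H_1+H_2)' \geq H_1'$ and $(H_1+H_2)'' \geq H_1''+H_2''$.

Let $\ell_1 > \dots > \ell_m$ be the values of $\ell(t,t')$ as $t'$ ranges over the other leaves, so that $m < 2^{d_1}$. Let $\theta_i \ni t$ have side $\ell_i$, and put
\[ H_i := H_{\theta_i}(x), \qquad D_i := H_i'', \qquad \Lambda_i := \ell_i^{-d} \det H_i'. \]
By \eqref{MA}, $\Lambda_i \det D_i \approx \rho_{\theta_i}$. The middle inequality of \eqref{good} therefore gives
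\begin{equation} \Lambda_i \det(D_i + D_{i+1}) \leq \ell_i^{-d}\det(H_i+H_{i+1}) \lesssim \Omega^2 \Lambda_{i+1} \det D_{i+1}. \label{step} \end{equation}
Let $\widehat D_i := (D_1^{-1} + \dots + D_i^{-1})^{-1}$, so that $\widehat D_i \leq D_j$ for $j \leq i$. By \eqref{step},
\[ \det \widehat D_{i+1} = \frac{\det \widehat D_i \det D_{i+1}}{\det(\widehat D_i + D_{i+1})} \geq \frac{\det \widehat D_i \det D_{i+1}}{\det(D_i + D_{i+1})} \gtrsim \Omega^{-2} \frac{\Lambda_i}{\Lambda_{i+1}} \det \widehat D_i. \]
The ratios $\Lambda_i/\Lambda_{i+1}$ telescope. At the two ends, \eqref{good} gives $\Lambda_1 \det D_1 \gtrsim \Omega^{-1}\rho$ and $\Lambda_m \leq \Omega^d \det B_t \lesssim \Omega^d\sigma$. Hence
\[ \det\widehat D_m \gtrsim \Omega^{-N}\rho(x)/\sigma(x,t). \]

Finally, let $t'$ be a leaf with $\ell(t,t') = \ell_i$. Then $t' \in 3\theta_i$, so
\[ \widehat D_m\big((M(x,t')-M)v\big) \leq D_i\big((M(x,t')-M)v\big) \leq H_i(v,M(x,t')v) \leq \Omega\, \ell_i B_{t'}(v). \]
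Since $\ell_i < 2|t'-t|$, the form $C_t := \widehat D_m/(2\Omega)$ has the required properties.
\end{proof}

\section{Sufficiency of the nondegeneracy condition}
\subsection{The basic inequality}

Throughout this section $p \in [p_b,2p_b]$ and $q := pn/k$, and all constants are uniform in $p$. Note that $q = q_b$ when $p=p_b$. Let $f,g \geq 0$ be Borel functions with $\|f\|_p = \|g\|_{q'} = 1$, and suppose that $I := \int g\, T_0 f$ is positive and finite. Apply the notation of Section \ref{transportsec} to
\[ \mu(x,t) := I^{-1} g(x) f(y(x,t)), \qquad (x,t) \in \X\times\T. \]

\begin{proposition}\label{basic}
Let $S := pn/d$. For every penalty and every $\lambda \in (0,1)$, there is a Borel set $G \subset \{\mu>0\}$ with $\mu(G) \geq 1-4\lambda$ such that every tree in $\R^{d_1}$ with leaves in a slice $G_x$ satisfies
\begin{equation} I^S \lesssim \Omega^N \gm{\tau\,\Pi}^{-k/d_1} \bigg( \frac{\gm{\Pi}^{1/d_1}}{R} \bigg)^{k\delta_*}. \label{basiceq} \end{equation}
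Here $\tau = \tau(x,\cdot)$ and $R$ is the root scale. The last factor is at most one.
\end{proposition}
\begin{proof}
Put $\kappa := S - n/d$. The definitions give $\kappa \geq k/d_1$ and $q'(1+\kappa) = S$. Each of the sets $\{\rho < \lambda g^{q'}\}$, $\{\rho_1 < \lambda f^p\}$, and $\{\tau<\lambda\}$ has $\mu$-measure at most $\lambda$. Remove them from the set given by Proposition \ref{transport}. On what remains,
\[ \rho^{1+\kappa}\rho_1^{n/d} \gtrsim (fg)^S = I^S \mu^{\kappa + n/d}, \]
and consequently
\begin{equation} \rho \gtrsim I^S \tau^\kappa \sigma^{n/d} \gtrsim I^S \tau^{k/d_1}\sigma^{n/d}. \label{lower} \end{equation}
On the other hand, \eqref{Mapprox}, Proposition \ref{transport}, and Lemma \ref{treeineq} give
\[ \Omega^{-N} \frac{\rho(x)}{\gm{\sigma}} \lesssim \gm{\sigma}^{k/d}\gm{\Pi}^{-k/d_1} \bigg( \frac{\gm{\Pi}^{1/d_1}}{R} \bigg)^{k\delta_*}. \]
Compare this with the geometric mean of \eqref{lower} over the leaves, using $n/d = 1+k/d$.
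\end{proof}

\subsection{The edges of the triangle}\label{edgesec}

We now prove Part 1 of Theorem \ref{main}. Let $E$ and $F$ have finite measure, suppose that $\I_0 := \int_E T_0\chi_F > 0$, and put $\alpha := \I_0/|E| \leq 1$. Take $p=p_b$, and let $f$ and $g$ be the normalized multiples of $\chi_F$ and $\chi_E$. On $\{\mu>0\}$ one has $\tau(x,t) = 1/T_0\chi_F(x)$, so
\begin{equation} \mu\{\tau > (\lambda\alpha)^{-1}\} \leq \lambda. \label{tauupper} \end{equation}
Apply Proposition \ref{basic} with $\lambda = 1/10$ and $\omega(\ell) = (2+|\log_2 \ell|)^2$, and remove the set in \eqref{tauupper} from $G$. There is then an $x$ with $\int_{G_x}\tau\,dt \geq 1/2$. Lemma \ref{treeexist}, applied to $\tau\chi_{G_x}$, gives a tree with $\gm{\tau\Pi} \gtrsim 1$, and hence $\gm{\Pi} \gtrsim \alpha$.

All the scales of this tree are at most one, and each occurs in $\gm{\Pi}$ with exponent at least $2^{-d_1}$. Each scale is therefore $\gtrsim \alpha^{2^{d_1}}$, and $\Omega \lesssim \log^2(2+1/\alpha)$. Now \eqref{basiceq} yields
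\begin{equation} \I_0 \lesssim |F|^{1/p_b}|E|^{1/q_b'} \log^N(2+1/\alpha). \label{onesided} \end{equation}
Since $\I \lesssim \I_0$, this estimate and its counterpart for the adjoint prove \eqref{logloss}.

For $0<\vartheta<1$, write $\I_0 = \I_0^\vartheta(\alpha|E|)^{1-\vartheta}$. The factor $\alpha^{1-\vartheta}$ absorbs the logarithm in \eqref{onesided}, leaving
\[ \I_0 \leq C_\vartheta |F|^{\vartheta/p_b}|E|^{1-\vartheta/q_b}. \]
So $T_0$ is of restricted weak type at every point of the open segment from $(0,0)$ to the vertex. Since $p \leq q$ there, the Marcinkiewicz interpolation theorem gives the strong type estimates on this segment. The same argument for the adjoint gives the open segment from $(1,1)$ to the vertex. Interpolation with the $L^1$ and $L^\infty$ bounds completes the proof of Part 1.

\subsection{The vertex}\label{vertexsec}

By duality it remains to treat two cases. In Case A, $Q$ is $t$-stable, which includes $d_1=1$. In Case B, $d_1=2$. Call a pair $(f,g)$ of nonnegative Borel functions admissible without further conditions in Case A, and when both are multiples of indicator functions in Case B. For $p \in (p_b,2p_b]$, let $K$ be the best constant in
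\[ \int g\, T_0 f \leq K \|f\|_p\|g\|_{q'} \]
for admissible pairs. It is finite by Section \ref{edgesec}. We will show that $K \lesssim 1$ uniformly in $p$. Letting $p \downarrow p_b$ for bounded, compactly supported functions and using monotone convergence then proves Parts 2 and 3.

\emph{Locating the largest scale.} Let $\delta>0$ be a small constant to be chosen, and put $\delta_1 := \delta/(4p)$. Take a normalized admissible pair with $K \leq (1+\delta_1) I$. We may assume that $f$ is supported in $\T\times\R^k$ and $g$ in $\X$. For Borel sets $Y \subset \R^{d_1}$ and $Z \subset \X$, define the probability measures
\[ m(Y) := \int_{Y\times\R^k} f^p, \qquad m'(Z) := \int_Z g^{q'}. \]
Restricting $f$ and $g$ to subsets preserves admissibility, so
\begin{equation} \mu(Z\times Y) \leq (1+\delta_1)\, m(Y)^{1/p}\, m'(Z)^{1/q'}. \label{upperext} \end{equation}
Applying this to complements and using $(1-s)^{1/p} \leq 1-s/p$, and likewise for $q'$, gives
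\begin{equation} \mu(\X\times Y) \geq \frac{m(Y)}{p} - \delta_1, \qquad \mu(Z\times\T) \geq \frac{m'(Z)}{q'} - \delta_1. \label{lowerext} \end{equation}

As in the proof of Lemma \ref{treeexist}, there is a cube $\theta$, of some side $r$, with $m(\theta) = \delta$ and $m(3\theta) \leq 3^{d_1}\delta$. Let $Z$ be the set of $x$ for which $\int_{3\theta}\tau\,dt > 1/2$, and put $s := \mu(Z\times\T)$. By \eqref{upperext} and \eqref{lowerext},
\[ s \leq 2\mu(Z\times 3\theta) \lesssim \delta^{1/p}(s+\delta_1)^{1/q'}, \]
with a constant independent of $\delta$. Hence $s \leq \delta_1$ or $s \lesssim \delta^{q/p} = \delta^{n/k}$. Because $n/k>1$, we can fix $\delta$ so small that $s \leq \delta_1$ in either case. Then \eqref{lowerext} gives $\mu((\X\setminus Z)\times\theta) \geq 2\delta_1$. The set of $x \notin Z$ with $\int_\theta\tau\,dt \geq \delta_1$ therefore has $\rho$-measure at least $\delta_1$.

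Suppose that $G$ is any Borel set with $\mu(G) > 1-\delta_1^2/2$. One of these points $x$ has $\int_{\T\setminus G_x}\tau\,dt \leq \delta_1/2$. For this $x$, the function $\tau\chi_{G_x}$ has integral at least $\delta_1/2$ both on $\theta$ and outside $3\theta$. Lemma \ref{treeexist} provides a tree with leaves in $G_x$ which satisfies \eqref{subvalues}, and
\begin{equation} R \gtrsim r, \qquad \gm{\tau\Pi} \gtrsim (R/r)^{1/4}. \label{goodtree} \end{equation}
The scale $r$ was fixed before $G$, so the penalty may depend on it.

\emph{Case A.} Let $G$ come from Proposition \ref{basic}, with $\lambda$ a sufficiently small constant and
\[ \omega(\ell) := (2+|\log_2(\ell/r)|)^2. \]
Let $R_{\min}$ be the smallest scale of the tree. No scale exceeds $R$, so $\gm{\Pi}^{1/d_1}/R \leq (R_{\min}/R)^{c}$ for a dimensional constant $c>0$. Since $\delta_*>0$, \eqref{basiceq} and \eqref{goodtree} give
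\[ I^S \lesssim \log^N\Big(2+\frac Rr + \frac{R}{R_{\min}}\Big) \Big(\frac rR\Big)^{k/(4d_1)} \Big(\frac{R_{\min}}{R}\Big)^{ck\delta_*} \lesssim 1. \]
Thus $K \lesssim 1$.

\emph{Case B.} Here $f$ and $g$ are multiples of $\chi_F$ and $\chi_E$. Define $\alpha$ as in Section \ref{edgesec}. The subset of $E$ on which $T_0\chi_F > \alpha/\lambda$ has Lebesgue measure at most $\lambda|E|$. By \eqref{upperext}, it follows that $\mu\{\tau < \lambda/\alpha\} \leq 2\lambda^{1/q'}$. Remove this set and the one in \eqref{tauupper} from the set given by Proposition \ref{basic} for
\[ \omega(\ell) := \big(2+\min\{|\log_2(\ell/r)|,\, |\log_2(\ell r/\alpha)|\}\big)^2. \]
If $\lambda$ is a sufficiently small constant, the resulting $G$ has $\mu(G)>1-\delta_1^2/2$, and $\tau \approx 1/\alpha$ on $G$.

The tree has three scales: $R$ at the root, and $R_1$ and $R_2$ at its two children. The subtrees have values $\V_i \approx R_i/\alpha$. Put $L := \log(2+R/r)$ and
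\[ X_0 := \frac Rr, \qquad X_1 := \frac{R_1 r}{\alpha}, \qquad X_2 := \frac{R_2 R L^2}{\alpha}. \]
By \eqref{subvalues} and \eqref{goodtree}, each $X_i \gtrsim 1$. Writing $X := X_0X_1X_2$, we have
\[ \gm{\tau\Pi} \approx \frac{R\sqrt{R_1R_2}}{\alpha} = \frac{X^{1/2}}{L} \gtrsim X^{1/4}. \]
The distance between two leaves is comparable to $R$, $R_1$, or $R_2$. Since $R/r = X_0$, $R_1r/\alpha = X_1$, and $R_2r/\alpha = X_2/(X_0L^2)$, it follows that $\Omega \lesssim \log^2(2+X)$. Now \eqref{basiceq} gives
\[ I^S \lesssim X^{-k/8}\log^N(2+X) \lesssim 1. \]
Again $K \lesssim 1$, and the proof of Theorem \ref{main} is complete. \qed

\end{document}
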